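\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zw}{Z^{w}}
\newcommand{\oa}{\circledast}
\newcommand{\cir}{\circlearrowleft}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\allowdisplaybreaks

\begin{document}

\title[A Torus Gluing Formula for the LMO Invariant]
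{A Torus Gluing Formula for the LMO Invariant of Arbitrary Closed 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the LMO invariant of any closed oriented
3-manifold, with or without a link, that is obtained by gluing link
exteriors along tori. Nothing is assumed about homology, and two boundary
tori of the same piece may be glued to each other. The rational surgery
formula of Bar-Natan and Lawrence and the splicing formula of Massuyeau and
Moussard, both limited to rational homology spheres, are special cases. Our
formula holds in all degrees, before the truncation made by Le, Murakami
and Ohtsuki. We evaluate it on Seifert fibered spaces with orientable base,
on plumbed manifolds and on torus bundles. The untruncated invariants turn
out to determine the Meyer function of a torus bundle, which the usual LMO
invariant does not.
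\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{BL}, Bar-Natan and Lawrence used the Wheels and Wheeling theorems
to compute the LMO invariant of a rational surgery on a link, provided the
result is a rational homology sphere. Massuyeau and Moussard~\cite{MM}
extended this to the gluing of two knot exteriors, provided both ambient
manifolds and the result are rational homology spheres. They also define
the \emph{self-splice}, in which two boundary tori of one manifold are
glued together, and set it aside:
\begin{quote}\em
Since we are only interested in rational homology 3-spheres in this paper,
we will not further consider self-splices.
\end{quote}

The LMO invariant~\cite{LMO} is defined for all closed oriented
3-manifolds. Our purpose is to remove every homological hypothesis from
these two formulas, and to include self-splices. A separating torus will
contribute a Gaussian kernel. A non-separating torus will contribute the
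same kernel, together with an average over a diagrammatic Haar measure.

\subsection{The main result: a gluing formula without homological hypotheses}

Manifolds are oriented, and links are oriented and framed. Our notation is
mostly that of~\cite{BL}:
\begin{itemize}
\item $\A(E)$ is the degree-completed space of Jacobi diagrams of type $E$.
Here $E$ lists lines $\uparrow_x$, circles $\cir_x$, leg labels $\ast_x$,
and leg labels $\oa_x$ taken modulo link relations.
\item Diagrams are written as functions of their labels. The product is
disjoint union, $x\cdot y$ is a strut, and $x^2=x\cdot x$. A leg labelled by
a Lie series, such as $e^{\ad t}y$, ends in the corresponding sum of trees.
\item $w_{2m}=\tr(\ad x)^{2m}$ is the wheel, $\theta$ is the theta graph, and
\[ \Omega_x=\exp\sum_{m\ge1}b_{2m}w_{2m},\qquad
\sum_{m\ge 1} b_{2m}s^{2m}=\frac12\log\frac{\sinh s/2}{s/2}. \]
\item $\hat D$ glues all the legs of $D$ to some legs of its argument, and
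$\langle D,\cdot\rangle$ glues them to all the legs. We put
$\partial^2=\widehat{x^2}$ and $\omega=\langle\Omega,\Omega\rangle$.
\item $\chi$ is symmetrization and $\Upsilon=\chi\hat\Omega$. The wheeled
Kontsevich integral $\Zw(L)$ is the Kontsevich integral $Z(L)$ with
$\Upsilon^{-1}$ applied on each component.
\item $S(p/q)=12\sign(q)s(p,q)$ is the Dedekind symbol.
\end{itemize}

\begin{definition}[\cite{LMO,A3}] Fix $n\ge1$. The space $\A_n(E)$ is
obtained from $\A(E)$ by giving vertex-free loops the value $-2n$ and
imposing the relation $P_{n+1}$: the sum of all ways of joining $2n+2$ loose
ends in pairs is zero. We do \emph{not} truncate the degree. If a diagram
$F$ has exactly $2n$ legs labelled $x$, then $\int F\,dx$ is $(-1)^n$ times
the sum of all ways of joining them in pairs. Otherwise $\int F\,dx=0$. We
put $\delta(x)=(x^2/2)^n/n!$.
\end{definition}

\begin{definition}\label{def:W}
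For a quadratic form $\Lambda$ with $\varsigma_+$ positive and
$\varsigma_-$ negative eigenvalues, let
\[ \kappa(\Lambda)=(-1)^{n\varsigma_-}
\exp\frac{(\varsigma_+-\varsigma_-)\theta}{16}. \]
Let $L$ be a link in a closed connected $M$. Present $(M,L)$ by a link
$J\cup L\subset S^3$, with surgery on $J$, and let $\Lambda_J$ be the
linking form of $J$. Set
\[ I(J;L)=\omega\int\Zw(J\cup L)\prod_{j\in J}\Omega_j\,dj,\qquad
W_n(M,L)=\kappa(\Lambda_J)\,I(J;L)\in\A_n(\oa_L). \]
If $M$ is disconnected, use one copy of $S^3$ for each component and take
the product.
\end{definition}

This is the construction of~\cite{LMO} in a convenient normalization
(Proposition~\ref{prop:inv}). In degrees $\le n$ we have
$\A_n(\emptyset)=\A(\emptyset)$, and the LMO invariant of a connected $M$
with first Betti number $\beta$ is
\begin{equation}\label{eq:LMO}
Z^{\mathrm{LMO}}(M)=1+\sum_{n\ge1}
\left[(-1)^{n\beta}\omega^{-1-\beta}W_n(M)\right]_{\deg n}.
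\end{equation}
If $M$ is a rational homology sphere and $\Zw(M,L)$ is the wheeled
Kontsevich--LMO invariant used in~\cite{BL,MM}, then
\begin{equation}\label{eq:QHS}
W_n(M,L)=|H_1(M;\Z)|^n\,\omega\,\Zw(M,L).
\end{equation}

\begin{definition} Let $X$ be a set of components of a link in a closed
manifold $M$, and let $Q$ be a quadratic form on a subspace $U\subset\Q^X$.
The rational linking form $\lk$ is defined on the kernel $R$ of
$U\to H_1(M;\Q)$. Set
\[ \kappa(M;U,Q)=(-1)^{n\dim(U/R)}\,\kappa\big((\lk+Q)|_R\big). \]
\end{definition}

We state the rational surgery formula first.

\begin{theorem}\label{thm:surgery} (Proof in Section~\ref{sec:filling}.)
Let $X\cup E$ be a link in any closed connected 3-manifold $M$. Let $M'$ be
obtained by surgery on the components $x_i$ of $X$, with arbitrary reduced
coefficients $f_i=p_i/q_i\in\Q$ relative to their framings. Then for every
$n$,
\begin{multline*}
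W_n(M',E)=\kappa\Big(M;\Q^X,\sum_i f_i\xi_i^2\Big)
\exp\Big(\frac{\theta}{48}\sum_i\big(S(f_i)-f_i\big)\Big)\\
\times\int W_n(M,X\cup E)\prod_i|q_i|^n\,e^{f_ix_i^2/2}\,\Omega_{x_i/q_i}\,dx_i .
\end{multline*}
\end{theorem}

We turn to general gluings. Write $\mu_x,\lambda_x$ for the meridian and the
longitude of a component $x$. An orientation reversing identification of the
boundary tori of $x$ and $y$ is given by a matrix
$A=\mat abcd\in SL_2(\Z)$, through
\[ \mu_y=a\mu_x+c\lambda_x,\qquad -\lambda_y=b\mu_x+d\lambda_x . \]

\begin{definition}\label{def:kernel} If $c\neq0$, let $U_A=\Q^2$ and
\begin{gather*}
\Phi(A)=\frac{a+d}c-S\Big(\frac ac\Big),\qquad
Q_A(\xi,\eta)=\frac{a\xi^2-2\xi\eta+d\eta^2}{c},\\
\K_A(x,y)=e^{-\theta\Phi(A)/48}\,|c|^n\exp\frac{ax^2-2x\cdot y+dy^2}{2c}.
\end{gather*}
If $c=0$, let $U_A=\{(\xi,\eta):\xi=d\eta\}$ and
\[ \Phi(A)=\frac bd,\qquad Q_A=\frac bd\,\xi^2,\qquad
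\K_A(x,y)=e^{-\theta\Phi(A)/48}\,e^{bx^2/2d}\,\delta(x-d\,y). \]
Thus $\Phi$ is the Rademacher function. The \emph{Haar average} in a label
$y$ is
\[ \pi_yF=\int F(e^{\ad t}y)\,\Omega_t^2\,dt . \]
\end{definition}

\begin{theorem}\label{thm:main} (Proof in Section~\ref{sec:modulo}.)
Let $M_0$ be any closed 3-manifold, connected or not, and let
$L=x_1\cup y_1\cup\dots\cup x_m\cup y_m\cup E$ be a link in $M_0$. Remove
neighbourhoods of the $x_i$ and $y_i$, and glue the torus of $x_i$ to that
of $y_i$ by $A_i\in SL_2(\Z)$. Suppose that the resulting manifold $M$ is
connected. Choose a spanning tree $\T$ of the graph whose vertices are the
components of $M_0$ and whose edges are the $m$ gluings. Then for every $n$,
\[ W_n(M,E)=\kappa\Big(M_0;\bigoplus_iU_{A_i},\bigoplus_iQ_{A_i}\Big)
\int\Big[\Big(\prod_{i\notin\T}\pi_{y_i}\Big)W_n(M_0,L)\Big]
\prod_{i=1}^m\K_{A_i}(x_i,y_i)\,dx_i\,dy_i \]
in $\A_n(\oa_E)$. On the right, the invariant of each component of $M_0$ may
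be replaced by any representative modulo link relations.
\end{theorem}

\begin{remark} Suppose that all the manifolds are rational homology spheres.
Then~\eqref{eq:QHS} and rule~(R3) below turn Theorem~\ref{thm:surgery} into
the formula of~\cite[Theorems~1 and~6]{BL}, and they turn the case of two
pieces and one torus in Theorem~\ref{thm:main} into the splicing formula
of~\cite{MM}. In our theorems the tori must be disjoint from $E$, and we
claim nothing about surfaces of higher genus.
\end{remark}

\begin{remark} When the first Betti number is positive, the truncated
invariant~\eqref{eq:LMO} is determined by the Alexander polynomial and the
Casson--Walker--Lescop invariant, by work of Habegger, Beliakova,
Garoufalidis and Lieberum (see~\cite{Li,HT}). The invariants $W_n$ are
stronger. Theorem~\ref{thm:bundles} shows that the Dedekind sum in the kernel
of a non-separating torus, which the truncation discards, survives in $W_3$.
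\end{remark}

\subsection{Plan of the proof}

A Hopf chain changes the meridian and longitude of a component by any given
matrix $A$. Integrating over the inner links of the chain gives $\K_A$, and
leaves us with gluings by the identity matrix. Such a gluing is surgery on a
band sum. When the two knots lie in the same piece, the band runs through a
$0$-framed ring $t$, and the ring conjugates one knot by $e^t$. Wheeling does
not apply to the result as it stands. However, surgery on the ring integrates
$t$ against $\Omega_t^2\,dt$, and this measure is invariant under group
translations. The integral is therefore invariant in the label of the
conjugated knot, and a one-sided form of Wheeling completes the computation.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects facts on Wheeling, integration and
matrices. Section~\ref{sec:lemmas} proves one-sided Wheeling and the
invariance of the Haar average. Section~\ref{sec:proof} proves
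Theorems~\ref{thm:surgery} and~\ref{thm:main}, and Section~\ref{sec:comp}
contains the applications.

\subsection{Sources} The Hopf chain computation follows~\cite{BL,MM}. Gluing
by surgery on a band sum appears in~\cite{MM} and in the TQFT of Murakami and
Ohtsuki~\cite{MO}. The reading of the LMO construction as integration in
dimension $-2n$ is from~\cite{A3}; see also~\cite{HT}. For Lie algebras,
Lemma~\ref{lem:wheeling} corresponds to the Duflo isomorphism on
coinvariants~\cite{CR}. The kernel $\K_A$ is an odd version of the classical
kernel of the Weil representation. Related actions of $SL_2(\Z)$ occur in
Rozansky--Witten theory~\cite{RW} and, with the Rademacher function, in
Chern--Simons theory~\cite{Je}. The closures of products of wheels used in
Section~\ref{sec:four} were studied by Sawon~\cite{Sa}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Consequences of Wheels and Wheeling}

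Let $\nu$ be the Kontsevich integral of the unknot. Let
$e^a\in\A(\uparrow\ast_a)$ be the exponential of the chord that joins the
line to a leg $a$. We use the following results of~\cite{BLT}
and~\cite[Sections~2--4]{BL}.

\begin{enumerate}
\item[(W1)] $\Upsilon\colon\A(\ast)\to\A(\uparrow)$ is an algebra
isomorphism, and $\Upsilon^{-1}\nu=\hat\Omega^{-1}\Omega=\omega^{-1}\Omega$.
\item[(W2)] A vertical strand with a $0$-framed meridian $a$ has
$\chi_a^{-1}Z=\Omega_ae^a$. Doubling the meridian gives
\[ \Omega_a\Omega_b\,e^ae^b=\Omega_{a+b}\,e^{a+b}
\quad\text{in }\A(\uparrow\oa_a\oa_b). \]
\item[(W3)] $\partial^2\Omega=\frac{\theta}{24}\Omega$, and
$\langle e^{\mp x^2/2},\Omega_x^2\rangle=\omega\,e^{\mp\theta/24}$.
\item[(W4)] Adding $k$ to the framing of $x$ multiplies $\Zw$ by
$e^{k(x^2/2-\theta/48)}$. Reversing $x$ substitutes $-x$ for $x$. A connected
sum along a component $z$ has $\Zw=\omega\,\Omega_z^{-1}\Zw(L_1)\Zw(L_2)$.
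Adding to $x$ a $0$-framed meridian $y$, with linking number $\pm1$,
multiplies $\Zw$ by $\Omega_x^{-1}e^{\pm x\cdot y}$.
\end{enumerate}

A relation $P_{n+1}$ is obtained by joining in all ways $2n+2$ legs that
carry an auxiliary label. The maps $\chi^{\pm1}$ and $\hat D$, and the other
operations we use, make sense in the presence of such a label. Hence they
descend to $\A_n$.

For a new label $a$, put
$\ad_a^yF=\frac{d}{d\epsilon}F(y+\epsilon[a,y])|_{\epsilon=0}$. We call $F$
\emph{$y$-invariant} if $\ad^y_aF=0$; an example is $\Omega_y$. A
\emph{$y$-link relation} is $\ad^y_aD$ with the leg $a$ joined to a
distinguished leg of $D$. The integral $\int dy$ kills $y$-link relations,
since the terms at the two ends of each new edge cancel by antisymmetry.

\subsection{Negative dimensional integration}

Integrals in different labels commute. Rules (R2) and (R3) below are
essentially in~\cite{A3}. We give a proof that covers all degrees.

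\begin{proposition}\label{prop:rules} The following hold in $\A_n$, in the
presence of any further labels and skeleton.
\begin{enumerate}
\item[(R1)] A diagram with more than $2n$ legs $x$ vanishes. If $F$ has
exactly $2n$, then $F=\delta(x)\int F\,dx$.
\item[(R2)] $\int F(x+y)\,dx=\int F(x)\,dx$.
\item[(R3)] For vectors of labels $X,Y$ and an invertible symmetric matrix $B$,
\[ \int F(X)\,e^{\frac12X\cdot BX-X\cdot Y}dX
=(\det B)^n\,e^{-\frac12Y\cdot B^{-1}Y}
\big(e^{-\frac12\partial\cdot B^{-1}\partial}F\big)(B^{-1}Y). \]
\item[(R4)] $\int e^{x\cdot y}dx=(-1)^n\delta(y)$ and
$\int\delta(x-y)F(x)\,dx=F(y)$.
\end{enumerate}
\end{proposition}

\begin{proof} Let $V$ be a symplectic space of dimension $2n$, regarded as a
purely odd space with a supersymmetric form. A pairing of a finite set
defines an invariant tensor on $V$, and a loop has the value $-2n$. By the
second fundamental theorem of invariant theory for $Sp(2n)$~\cite{DP}, all
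linear relations among these tensors come from Pfaffians of order $2n+2$.
With the Koszul signs these are exactly the relations $P_{n+1}$.

Fix the numbers of legs of $F$ and of the output. Each side of each rule is
then obtained by attaching to $F$ a linear combination of pairings,
symmetrized over legs with equal labels. It is therefore enough to check the
rules for all polynomial functions $F$ on copies of $V$. There
$x^2/2=\sum_i x_{2i-1}x_{2i}$ in anticommuting coordinates, and $\int dx$ is
a multiple of the Berezin integral. The multiple is $1$, because
\[ \int\delta(x)\,dx=\frac{(-1)^n}{2^nn!}\,(-2n)(-2n+2)\cdots(-2)=1. \]
So (R1)--(R4) are the standard rules of Berezin integration.
\end{proof}

Rule (R2) gives $\int F(x+y)G(x)\,dx=\int F(x)G(x-y)\,dx$. Gluing
$\Omega^{\pm1}$ to the legs $y$, we get
\begin{equation}\label{eq:parts}
\int(\hat\Omega^{\pm1}F)\,G\,dx=\int F\,(\hat\Omega^{\pm1}G)\,dx .
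\end{equation}

\begin{proposition}[after \cite{LMO,A3}]\label{prop:inv}
$W_n(M,L)$ is an invariant of $(M,L)$, and it satisfies~\eqref{eq:LMO}
and~\eqref{eq:QHS}.
\end{proposition}

\begin{proof} Let $\check Z$ be $Z(J\cup L)$ with $\nu$ inserted on each
component of $J$. By (W1) and~\eqref{eq:parts},
\begin{equation}\label{eq:check}
\Upsilon_LI(J;L)=\omega^{1+|J|}\int\chi_J^{-1}\check Z\,dJ .
\end{equation}
The orientation of $J$ is immaterial, as $2n$ is even. By Kirby's theorem for
pairs (see~\cite{Ro}), two moves remain to be checked.

Sliding a component over $y\in J$ changes a suitable representative of
$\check Z$ by doubling $y$ and inserting the new copy into the sliding
component~\cite[Section~1]{LMO}. After $\chi^{-1}$, doubling is the
substitution $y\mapsto y+y'$. By (R2), only the terms without legs on the new
copy survive. So~\eqref{eq:check} is unchanged, and so is
$\kappa(\Lambda_J)$.

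A split $\pm1$-framed unknot multiplies $I(J;L)$ by
\[ \omega^{-1}e^{\mp\theta/48}\int\Omega_x^2e^{\pm x^2/2}dx
=(\pm1)^ne^{\mp\theta/16}=\kappa(\pm1)^{-1}, \]
by (W4), (R3) and (W3). This proves invariance.

The map $\iota_n$ of~\cite{LMO} is $(-1)^{n|J|}\int\chi_J^{-1}(\cdot)\,dJ$,
by~\cite[Lemma~1.1]{A3}. Thus~\eqref{eq:check} gives
$\iota_n\check Z=(-1)^n\omega^{-1}\kappa(\pm1)^{-1}$ for the $\pm1$-framed
unknot. Dividing $\iota_n\check Z(J)$ by the $\varsigma_\pm$-th powers of
these values yields~\eqref{eq:LMO}. Finally, by (R3) our integral is
$(\det\Lambda_J)^n$ times the formal Gaussian integral when $\Lambda_J$ is
invertible. This gives~\eqref{eq:QHS}.
\end{proof}

\subsection{Signatures and matrices}\label{sec:matrices}

\begin{lemma}\label{lem:kappa} Let $J$ present $M$, and let $\Lambda$ be the
linking form of $J\cup X$ before surgery. Then
$\kappa\big((\Lambda+Q)|_{\Q^J\oplus U}\big)=\kappa(\Lambda_J)\,\kappa(M;U,Q)$.
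\end{lemma}

\begin{proof} Write $\Q^J=N\oplus N'$, where $N$ is the radical of
$\Lambda_J$. Then $H_1(M;\Q)=N^*$, and $u\in U$ represents the functional
$\Lambda(\cdot,u)$. Completing the square in $N'$ splits off
$\Lambda_J|_{N'}$. It leaves a form $2\Lambda(v,u)+\Lambda'(u)$ on
$N\oplus U$, and $\Lambda'|_R=\lk+Q$ by the usual formula for linking numbers
after surgery. The remaining form is the orthogonal sum of $\Lambda'|_R$, a
zero form, and $\dim(U/R)$ hyperbolic planes. A hyperbolic plane has
$\kappa=(-1)^n$.
\end{proof}

Let $C_k=\mat k{-1}10$. Every $A=\mat abcd\in SL_2(\Z)$ is a product
\begin{equation}\label{eq:word}
A=C_0C_{k_1}\cdots C_{k_\ell},\qquad \ell\ge2 .
\end{equation}
Let $B$ be the tridiagonal matrix with diagonal $k_1,\dots,k_\ell$ and with
$-1$ next to the diagonal. Induction on $\ell$ gives $\det B=c$. If $c\ne0$,
then
\begin{equation}\label{eq:corners}
(B^{-1})_{11}=-\frac ac,\quad (B^{-1})_{1\ell}=\frac1c,\quad
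(B^{-1})_{\ell\ell}=-\frac dc,\quad
\Phi(A)=\sum_jk_j-3\varsigma(B),
\end{equation}
where $\varsigma$ is the signature. The first three identities are Cramer's
rule. The last is due to Kirby and Melvin~\cite{KM};
see~\cite[Section~2.3]{BL}. We also use that $S$ is odd and has period $1$,
that $S(p/q)=S(p'/q)$ if $pp'\equiv1\bmod q$, and that
\begin{equation}\label{eq:recip}
S(p/q)+S(q/p)=\frac pq+\frac qp+\frac1{pq}-3\sign(pq).
\end{equation}

\section{Some Lemmas on invariance}\label{sec:lemmas}

\subsection{One-sided Wheeling}

\begin{lemma}\label{lem:redundant} If $E$ consists only of circles and of
labels of type $\oa$, then every $x$-link relation vanishes in $\A(\ast_xE)$.
\end{lemma}

\begin{proof} Attach the distinguished leg of a diagram next to each of its
other univalent vertices in turn. The sum is zero by IHX and antisymmetry.
The terms on a given circle cancel by STU, and the terms with a given label
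of $E$ form a link relation. What is left is the $x$-link relation.
\end{proof}

Let $m^{xy}_z$ be the operation that joins two lines $\uparrow_x\uparrow_y$
into one circle $\cir_z$.

\begin{lemma}\label{lem:wheeling} If $F\in\A_n(\ast_x\ast_yE)$ is
$y$-invariant, then
$m^{xy}_z\Upsilon_x\Upsilon_yF=\Upsilon_z\big(F(z,z)\big)$ in $\A_n(\cir_zE)$.
\end{lemma}

\begin{proof} We adapt the proof of Wheeling in~\cite{BLT}. By definition,
$\Upsilon G=\langle\Omega_ae^a,G(a)\rangle_a$. So the two sides of the lemma
are obtained by pairing $F(a,b)$ with the two sides of the identity in (W2),
and closing the line. Once the line is closed, Lemma~\ref{lem:redundant}
shows that the two sides of that identity differ by $b$-link relations alone.
The pairing of a $b$-link relation with $F(a,b)$ is a gluing of a diagram to
$\ad^y F$, which is zero.
\end{proof}

\subsection{The Haar average}

\begin{lemma}\label{lem:haar} For every $F$ we have $\ad^y_a\pi_yF=0$ and
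$\pi_y\ad^y_aF=0$. Thus $\pi_yF$ is $y$-invariant, and $\pi_y$ kills $y$-link
relations.
\end{lemma}

\begin{proof} Put $G=F(e^{\ad t}y)$. To first order in $\epsilon$ we have
$e^te^{\epsilon a}=e^{t+\epsilon v_+}$ and
$e^{\epsilon a}e^t=e^{t+\epsilon v_-}$, where
\[ v_\pm=\frac{\pm\ad t}{1-e^{\mp\ad t}}\,a
=a\pm\frac12[t,a]+\sum_{m\ge1}4m\,b_{2m}(\ad t)^{2m}a . \]
So the two expressions in the lemma are
$\int\Omega_t^2\,\partial_{v_\pm}G\,dt$, where $\partial_v$ is the
derivative in $t$ along $v$.

Let $\dv v$ be the sum of all ways of joining the root of $v$ to one of its
legs $t$. By (R2), the derivative in $t$ along a new label has integral zero.
Joining the new leg to the root shows that every divergence has integral
zero. Since
\[ \dv(\Omega_t^2Gv)=\Omega_t^2\,\partial_vG
+\Omega_t^2\,G\,(\partial_v\log\Omega_t^2+\dv v), \]
it suffices to show that $\dv v_\pm=-\partial_{v_\pm}\log\Omega_t^2$.

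For $k\geq1$,
\[ \dv\big((\ad t)^ka\big)
=-\sum_{j=0}^{k-1}\tr\Big((\ad t)^j\ad\big((\ad t)^{k-1-j}a\big)\Big)
=-\tr\big((\ad t)^{k-1}\ad a\big), \]
because the terms with $j<k-1$ are traces of commutators. The result is $0$
for $k=1$, and it is $-\partial_aw_{2m}/2m$ for $k=2m$. Hence
$\dv v_\pm=-2\sum b_{2m}\partial_aw_{2m}=-\partial_a\log\Omega_t^2$. Finally,
$v_\pm-a$ has the form $[t,u]$ and wheels are invariant, so
$\partial_a\log\Omega_t^2=\partial_{v_\pm}\log\Omega_t^2$.
\end{proof}

\section{The Gluing Formula}\label{sec:proof}

\subsection{Reduction to two computations}\label{sec:modulo}

In the next two propositions $J\cup L$ is a link in a disjoint union of
spheres, presenting a pair $(M_0,L)$, and $\Lambda$ is its linking form. Both
formulas hold for arbitrary representatives of the factors of $I(J;L)$.

\begin{proposition}\label{prop:mark} Let $x$ be a component of $L$ and let
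$A\in SL_2(\Z)$. Replace a neighbourhood of $x$ by a solid torus whose core
$x'$ has $\mu_{x'}=a\mu_x+c\lambda_x$ and $\lambda_{x'}=b\mu_x+d\lambda_x$.
Then there are a presentation $J'\cup L'$ of the new pair and a
non-degenerate form $B$ such that
\[ \kappa(B)\,I(J';L')=\int I(J;L)\,\K_A(x,x')\,dx . \]
After a change of coordinates that keeps those indexed by $L'$, the linking
form of $J'\cup L'$ is the orthogonal sum of $B$ and of the form
$\Lambda+Q_A(\xi_x,\xi_{x'})$ restricted to $(\xi_x,\xi_{x'})\in U_A$.
\end{proposition}

\begin{proposition}\label{prop:glue} Let $x,y$ be two components of $L$, and
let $L'$ be the rest. The result of gluing $x$ to $y$ by the identity matrix
has a presentation $J'\cup L'$ with
\[ I(J';L')=\int F|_{x=y=z}\,dz,\qquad
F=\begin{cases}I(J;L)&\text{if $x,y$ lie in different spheres,}\\
\pi_yI(J;L)&\text{if they lie in the same sphere.}\end{cases} \]
The linking form of $J'\cup L'$ is the restriction of $\Lambda$ to
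$\xi_x=\xi_y$, plus a zero form.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}] Gluing $x_i$ to $y_i$ by $A_i$
is the same as replacing $x_i$ by $x_i'$ as in Proposition~\ref{prop:mark},
and then gluing $x_i'$ to $y_i$ by the identity. Apply
Proposition~\ref{prop:mark} for all $i$, obtaining forms $B_i$. Next apply
the first case of Proposition~\ref{prop:glue} to the edges of $\T$. Only one
sphere is then left, and we apply the second case to the other edges. We
obtain a presentation $J''\cup E$ of $(M,E)$ such that
$\prod_i\kappa(B_i)\cdot I(J'';E)$ is the integral in the theorem, with
$I(J;L)$ in place of $W_n(M_0,L)$.

Put $U=\bigoplus U_{A_i}$ and $Q=\bigoplus Q_{A_i}$. By the two propositions,
$\Lambda_{J''}$ is the orthogonal sum of the $B_i$, of
$(\Lambda+Q)|_{\Q^J\oplus U}$, and of a zero form. Lemma~\ref{lem:kappa}
gives
\[ \kappa(\Lambda_{J''})
=\kappa(M_0;U,Q)\,\kappa(\Lambda_J)\prod_i\kappa(B_i), \]
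and the theorem follows from Definition~\ref{def:W}.
\end{proof}

\subsection{Hopf chains and the kernel}

\begin{proof}[Proof of Proposition~\ref{prop:mark}] The right hand side does
not depend on the representative. Indeed, it acts only on the legs $x$, so it
preserves link relations in the other labels, and by
Lemma~\ref{lem:redundant} these imply the $x$-link relations.

If $c=0$, then $x'$ is $x$ with $b/d$ added to its framing, and reversed if
$d=-1$. Take $B$ empty. The claim follows from (W4) and (R4).

Suppose that $c\ne0$. Consider first a knot $h$ with meridian $\mu$ and
longitude $\lambda$. Add $k$ to its framing, do surgery on it, and let $h'$
be a $0$-framed meridian of $h$ with linking number $-1$. Then $h'$ is
isotopic to the core of the new solid torus, with longitude $-\mu$. Its
meridian is $k\mu+\lambda$, the sign being fixed by the orientation. So this
move multiplies $(\mu,\lambda)$ on the right by $C_k$.

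Now write $A$ as in~\eqref{eq:word}, and let $B$ be the matrix of
Section~\ref{sec:matrices}. Iterating the move gives a chain
$x,h_1,\dots,h_\ell,x'$ with consecutive linking numbers $-1$, in which $h_j$
has framing $k_j$ and $x'$ has framing $0$. We take
$J'=J\cup x\cup h_1\cup\dots\cup h_\ell$. By (W4), each of
$x,h_1,\dots,h_\ell$ acquires one factor $\Omega^{-1}$, and this cancels the
factor $\Omega$ of Definition~\ref{def:W}. Hence
\begin{align*}
I(J';L')&=e^{-\theta\sum k_j/48}\int I(J;L)
\exp\Big(\frac12h\cdot Bh-x\cdot h_1-h_\ell\cdot x'\Big)\,dh\,dx\\
&=e^{-\theta\sum k_j/48}\,c^n\int I(J;L)
\exp\frac{ax^2-2x\cdot x'+d\,x'^2}{2c}\,dx,
\end{align*}
by (R3) and~\eqref{eq:corners}. Since $\det B=c$, we have
$\kappa(B)\,c^n=|c|^ne^{3\varsigma(B)\theta/48}$. The last identity
of~\eqref{eq:corners} now gives the formula. Completing the same square in
the linking form gives the remaining assertion.
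\end{proof}

\subsection{Band sums and the ring}

\begin{proof}[Proof of Proposition~\ref{prop:glue}] Remove from $M_0$ two
small balls centred on $x$ and on $y$. Identify their boundaries so that $x$
and $y$ merge into one framed knot $z$. The exterior of $z$ is the exterior
of $x\cup y$, with a meridional annulus of the torus of $x$ glued to one of
the torus of $y$. The torus of $z$ is the union of the two complementary
annuli, and $\lambda_z$ crosses each of them once. So surgery on $z$ inserts
a product between these annuli. The net effect is to glue the two tori by
$\mu_y=\mu_x$ and $-\lambda_y=\lambda_x$.

\emph{Different spheres.} Here $z$ is the connected sum of $x$ and $y$, and
$J'=J\cup z$. The formula is the connected sum rule of (W4). It is
independent of representatives by Lemma~\ref{lem:redundant}, applied to each
of the two factors.

\emph{The same sphere.} Identifying the two boundary spheres adds a summand
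$S^1\times S^2$. Thus $z$ is a band sum of $x$ and $y$, and
$J'=J\cup z\cup t$, where $t$ is a $0$-framed unknot around the band. The
ring $t$ has linking number zero with every component. This gives the
statement on linking forms.

Isotope $J\cup L$ so that a maximum of $x$ lies just below a minimum of $y$,
and so that these two arcs form a parenthesized tangle from
$(\uparrow\downarrow)$ to $(\uparrow\downarrow)$. The link $J'\cup L'$ is
obtained by replacing this tangle with two vertical strands encircled by $t$.
The Kontsevich integral of the first tangle is $\nu^{1/2}$ on each arc. That
of the second, after $\chi_t^{-1}$, is $\Omega_t\,(e^t\otimes e^{-t})$, by
(W2) and the doubling formula of~\cite{LM}.

In the complement of the tangle, $x$ and $y$ are intervals. Take the
Kontsevich integral of this complement, multiply both intervals by
$\nu^{1/2}$, and apply $\Upsilon^{-1}$ on every component. The result
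$G(x,y)$ represents $\Zw(J\cup L)$. In the new link the interval $y$ is
conjugated by $e^{\pm t}$. Orient $t$ so that, by STU, this substitutes
$e^{\ad t}y$ for $y$. The substitution commutes with $\hat\Omega_y$, since
$\Omega$ is invariant. Therefore
\[ \Upsilon_z\Zw(J'\cup L')=\hat\Omega_t^{-1}\Big(\Omega_t\;
\nu^{-1}\#\,m^{xy}_z\Upsilon_x\Upsilon_y\,G(x,e^{\ad t}y)\Big). \]
Multiply by $\Omega_t$ and integrate over $t$. By~\eqref{eq:parts} and (W1),
$\int\Omega_t\,\hat\Omega_t^{-1}H\,dt=\omega^{-1}\int\Omega_tH\,dt$ for any
$H$. So
\begin{align*}
\Upsilon_z\int\Zw(J'\cup L')\,\Omega_t\,dt
&=\omega^{-1}\,\nu^{-1}\#\,m^{xy}_z\Upsilon_x\Upsilon_y\,\pi_yG\\
&=\omega^{-1}\,\nu^{-1}\#\,\Upsilon_z\big((\pi_yG)(z,z)\big)
&&\text{by Lemmas~\ref{lem:haar} and~\ref{lem:wheeling},}\\
&=\Upsilon_z\big(\Omega_z^{-1}\,(\pi_yG)(z,z)\big)
&&\text{by (W1) and Lemma~\ref{lem:wheeling}.}
\end{align*}
Remove $\Upsilon_z$, multiply by $\omega\,\Omega_z\prod_{j\in J}\Omega_j$ and
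integrate. This proves the formula for one representative of $I(J;L)$.

Other representatives give the same answer. The map $\pi_y$ kills $y$-link
relations, by Lemma~\ref{lem:haar}. The same lemma gives
$\pi_y\ad_a^xD=(\ad^x_a+\ad^y_a)\pi_yD$, so an $x$-link relation becomes a
$z$-link relation, which $\int dz$ kills. Link relations in the other labels
are preserved.
\end{proof}

\subsection{Rational surgery}\label{sec:filling}

\begin{proof}[Proof of Theorem~\ref{thm:surgery}] For each component $x$ of
$X$, with coefficient $p/q$ and $q>0$, add to $M$ a disjoint copy of $S^3$
containing a $0$-framed unknot $y$. By (W1) its invariant is $\Omega_y$.
Choose $A=\mat apcq\in SL_2(\Z)$ with $c>0$. Since $\lambda_y$ bounds a disc,
gluing $x$ to $y$ by $A$ is $p/q$ surgery on $x$. We apply
Theorem~\ref{thm:main} and integrate each $y$ first.

We have $Q_A=\frac qc(\eta-\xi/q)^2+\frac pq\xi^2$. So the factor $\kappa$ of
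Theorem~\ref{thm:main} is that of Theorem~\ref{thm:surgery}, times
$e^{\theta/16}$ for each component. By (R3) and (W3),
\[ e^{\theta/16}\int\K_A(x,y)\,\Omega_y\,dy
=\exp\Big(\frac\theta{48}\Big(3-\Phi(A)-\frac cq\Big)\Big)\,
q^n\,e^{px^2/2q}\,\Omega_{x/q}. \]
From $aq-pc=1$ we get $S(a/c)=S(q/c)$ and $S(c/q)=-S(p/q)$.
Then~\eqref{eq:recip} gives
\[ 3-\Phi(A)-\frac cq=S(p/q)-\frac ac+\frac1{qc}=S(p/q)-\frac pq.\qedhere \]
\end{proof}

\section{Some Computations}\label{sec:comp}

Put $Y=e^{\ad t}+e^{-\ad t}-2$ and
\[ E_n(\alpha)=\iint\Omega_t^2\,
\exp\Big(\frac12\,y\cdot(\alpha+Y)y\Big)\,dy\,dt . \]
This is a polynomial in $\alpha$. Its coefficients have degree exactly $n$,
since the trivalent vertices of the integrand correspond one to one to its
legs $t$. By antisymmetry we have $(e^{\ad t}y)^2=y^2$, so that
\begin{equation}\label{eq:delta}
\iint\Omega_t^2\,\delta(e^{\ad t}y-s\,y)\,dy\,dt=(-s)^nE_n(2-2s)
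\qquad(s=\pm1).
\end{equation}

\subsection{Seifert fibered spaces with an orientable base}

Let $\Sigma_g$ be the closed surface of genus $g$. Let $y_1,\dots,y_k$ be
parallel fibers of $\Sigma_g\times S^1$, with the product framing. For $g=0$
they are meridians of a $0$-framed unknot $z$, so (W1) and (W4) give
\begin{equation}\label{eq:fibers}
W_n(S^2\times S^1,y_1\cup\dots\cup y_k)
=\int\Omega_z^{2-k}\,e^{z\cdot(y_1+\dots+y_k)}\,dz .
\end{equation}

\begin{proposition}\label{prop:seifert} Let $M$ be obtained from
$\Sigma_g\times S^1$ by $p_i/q_i$ surgery on the $y_i$, with $p_i>0$, and let
$e=\sum q_i/p_i$. Then
\[ W_n(M)=\kappa(-e)\,(p_1\cdots p_k)^n
\exp\Big(\frac\theta{48}\Big(e-\sum_iS(q_i/p_i)\Big)\Big)\,V_g, \]
where
\[ V_0=\int\Omega_z^{2-k}\prod_i\Omega_{z/p_i}\,\exp(-ez^2/2)\,dz,\qquad
V_1=E_n(0),\qquad V_g=0\quad(g\ge2). \]
\end{proposition}

The case $g=0$, $e\ne0$ is in~\cite[Section~5.2]{BL}.

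\begin{proof} Start from $k+2g$ fibers in $S^2\times S^1$. In each of $g$
pairs, reverse one fiber and glue the pair by the identity matrix. The result
is $\Sigma_g\times S^1$, and the factor $\kappa$ is $1$. By
Theorem~\ref{thm:main}, the integrand of~\eqref{eq:fibers} is multiplied by
$(\Omega_z^{-2}H)^g$, where
\[ H=\iint\Omega_t^2\,\exp\big(z\cdot(y-e^{\ad t}y)\big)\,dy\,dt . \]
Each term of $H$ has exactly $2n$ legs $z$. So (R1), (R4)
and~\eqref{eq:delta} give $H=E_n(0)\,\delta(z)$, and $H^2=0$.

Now apply Theorem~\ref{thm:surgery} with $f_i=p_i/q_i$. Its factor $\kappa$
does not depend on $g$. By Lemma~\ref{lem:kappa} for $g=0$, it equals
\[ \kappa\Big(2\zeta\sum\xi_i+\sum f_i\xi_i^2\Big)=\kappa(-e)\prod\kappa(f_i). \]
By (R3), (W3) and~\eqref{eq:recip}, each fiber contributes
\[ \kappa(f)\,|q|^ne^{\frac\theta{48}(S(f)-f)}
\int\Omega_{y/q}\,e^{fy^2/2+z\cdot y}dy
=p^n\,e^{\frac\theta{48}(q/p-S(q/p))}\,e^{-qz^2/2p}\,\Omega_{z/p}. \]
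Multiplying these and integrating over $z$ gives the result.
\end{proof}

\subsection{Plumbed manifolds}

Let $\Gamma$ be a finite connected graph, with an integer $e_v$ at each
vertex, a sign $s_i$ at each edge $i=uv$, and a spanning tree $\T$. Let
$M_\Gamma$ be the boundary of the corresponding plumbing of disc bundles over
spheres. Its intersection form is
$\Lambda=\sum e_v\zeta_v^2+2\sum s_i\zeta_u\zeta_v$, which may be degenerate.

\begin{proposition} Put $G_i=\exp(s_iz_u\cdot z_v)$ if $i\in\T$, and
$G_i=\int\Omega_t^2\exp(s_iz_u\cdot e^{\ad t}z_v)\,dt$ otherwise. Then
\[ W_n(M_\Gamma)=\kappa(\Lambda)\exp\Big(-\frac\theta{48}\sum_v e_v\Big)
\int\prod_iG_i\prod_v\Omega_{z_v}^{2-\deg v}\exp(e_vz_v^2/2)\,dz_v . \]
\end{proposition}

\begin{proof} For each $v$, take surgery on an $e_v$-framed unknot $z_v$,
with one meridian for each incident half-edge. Then $M_\Gamma$ is obtained by
gluing the meridians $x,y$ of each edge $i$ by $s_iC_0$. The kernel of this
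matrix is $\exp(-s_ix\cdot y)$. By (W4) and (R4), the integral over $x$ and
$y$ in Theorem~\ref{thm:main} gives $(-1)^nG_i$. In Lemma~\ref{lem:kappa} the
same two variables split off a hyperbolic plane, which cancels the sign, and
the remaining form is $\Lambda$.
\end{proof}

\subsection{A computation in degree four}\label{sec:four}

Let $\Theta_k$ be the necklace of $k$ bubbles, so that $\Theta_1=\theta$. Let
$\langle D\rangle$ be the sum of all ways of joining the legs of $D$ in
pairs. Recall that $\A(\emptyset)$ is the free commutative algebra on its
connected part, and that this part is spanned by $\Theta_k$ in degree
$k\le3$.

The weight system of $sl(2)$ can be normalized so that $\Theta_k=3\cdot2^k$
and $\langle w_{2k}\rangle=2\,(2k+1)!!$ (see~\cite[Section~5.3]{BL}). Hence
$\langle w_4\rangle=\frac52\Theta_2$ and
$\langle w_6\rangle=\frac{35}4\Theta_3$. A factor $w_2$ either closes up to
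$\theta$, or is inserted as a bubble, in two ways, into one of the new edges.
On a connected graph the position of a bubble is immaterial. This gives the
following identities (cf.~\cite{Sa}):
\begin{align*}
\langle w_2^2\rangle&=\theta^2+2\Theta_2,\qquad
\langle w_2^3\rangle=\theta^3+6\theta\Theta_2+8\Theta_3,\qquad
\langle w_2w_4\rangle=\tfrac52(\theta\Theta_2+4\Theta_3),\\
\langle w_2^4\rangle&=\theta^4+12\theta^2\Theta_2+12\Theta_2^2
+32\theta\Theta_3+48\Theta_4,\\
\langle w_2^2w_4\rangle&=\tfrac52(\theta^2\Theta_2+2\Theta_2^2
+8\theta\Theta_3+24\Theta_4),\\
\langle w_2w_6\rangle&=\tfrac{35}4(\theta\Theta_3+6\Theta_4),\qquad
\langle w_4^2\rangle=\tfrac{25}4\Theta_2^2+(\text{connected graphs}).
\end{align*}

\begin{lemma}\label{lem:four} In $\A_3(\emptyset)$ we have
$\theta^4=\theta^2\Theta_2=0$ and $\theta\Theta_3\ne0$.
\end{lemma}

\begin{proof} The relations $P_4$ are the elements $\langle D\rangle$ where
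$D$ has $8$ legs. If $D$ is a strut times $D'$, then
$\langle D\rangle=(-6+6)\langle D'\rangle=0$. If two legs meet at one vertex,
then $D=0$. Otherwise, in degree $4$, each of the $8$ trivalent vertices
carries exactly one leg, so $D$ is a product of wheels. Odd wheels vanish.
Thus the relations of degree $4$ are spanned by $\langle w_2^4\rangle$,
$\langle w_2^2w_4\rangle$, $\langle w_4^2\rangle$, $\langle w_2w_6\rangle$
and $\langle w_8\rangle$.

By (W3), $(\theta/24)^4=(\partial^2)^4\Omega|_{x=0}$ lies in this span. So
does
\[ 5\langle w_2^4\rangle-12\langle w_2^2w_4\rangle
+\tfrac{64}7\langle w_2w_6\rangle=5\theta^4+30\,\theta^2\Theta_2 . \]

Suppose that $\theta\Theta_3$ were a combination of the five relations. The
coefficients of $\theta^4$, $\theta^2\Theta_2$ and $\Theta_2^2$ show in turn
that the first three do not occur. The coefficient of $\theta\Theta_3$ and
the connected part then give $6\Theta_4+r\langle w_8\rangle=0$ for some
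$r\in\Q$. So the ratio $\langle w_8\rangle/\Theta_4$ would be the same for
all Lie algebras. For $sl(2)$ it is $1890/48=315/8$. For $gl(N)$ we have
$\Theta_4=(2N)^4(N^2-1)$ and
$w_8=\sum_k(-1)^k\binom8k\tr x^k\tr x^{8-k}$. Planar pairings are counted by
the Catalan numbers, so the leading term of $\langle w_8\rangle$ is
\[ (14+28\cdot5+70\cdot4+28\cdot5+14)\,N^6=588\,N^6 . \]
The ratio therefore tends to $294/8$, a contradiction.
\end{proof}

\subsection{The untruncated invariants of torus bundles}

Let $x,y$ be two oppositely oriented fibers in $S^2\times S^1$. Their
exterior is $T^2\times[0,1]$, and in it $\mu_y=\mu_x$ and
$-\lambda_y=\lambda_x$. So gluing $x$ to $y$ by $A=\mat abcd$ gives the torus
bundle $T_A$ with monodromy $A$. This construction fixes our orientation
convention. Let $\tau=a+d$. The Meyer function (see~\cite{KM}) is
\[ \varphi(A)=\varsigma_A-\tfrac13\Phi(A),\qquad
\varsigma_A=\begin{cases}\sign b&\text{if $c=0$ and $d=1$,}\\
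\sign\big(c(\tau-2)\big)&\text{otherwise.}\end{cases} \]
Put $\varepsilon=\sign(2-\tau)$ if $\tau\ne2$. If $\tau=2$, put
$\varepsilon=\sign(b-c)$, except that $\varepsilon=1$ for the identity.

\begin{theorem}\label{thm:bundles} For every $A\in SL_2(\Z)$ and every $n$,
\[ W_n(T_A)=\varepsilon^n\,e^{\theta\varphi(A)/16}\,E_n(2-\tau). \]
Two torus bundles have the same $W_n$ for all $n$ if and only if they have
the same $\tau$, $\varepsilon$ and $\varphi$, and it is enough to compare
$W_2$ and $W_3$. By contrast, for $\tau\ne2$ the invariant
$Z^{\mathrm{LMO}}(T_A)$ depends only on $\tau$.
\end{theorem}

\begin{proof} Put $\alpha=2-\tau$. By~\eqref{eq:fibers} and (R4), the two
fibers have the invariant $(-1)^n\delta(x-y)$. Theorem~\ref{thm:main} gives
\[ W_n(T_A)=(-1)^n\,\kappa(S^2\times S^1;U_A,Q_A)
\iint\Omega_t^2\,\K_A(e^{\ad t}y,y)\,dy\,dt . \]
Here $R=U_A\cap\{\xi=\eta\}$, and $\lk=0$ on $R$.

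If $c\neq0$, the factor $\kappa$ is $(-1)^n\kappa(-\alpha/c)$. The exponent
in the kernel is $-y\cdot(\alpha+Y)y/2c$, so the double integral is
$e^{-\theta\Phi(A)/48}(-\sign c)^nE_n(\alpha)$. If $c=0$, the factor $\kappa$
is $\kappa(b)$ for $d=1$ and $(-1)^n$ for $d=-1$. By (R1)
and~\eqref{eq:delta}, the double integral is then
$e^{-\theta\Phi(A)/48}(-d)^nE_n(\alpha)$. In each case we obtain the stated
formula. The assertion on $Z^{\mathrm{LMO}}$ follows from~\eqref{eq:LMO},
because $E_n$ has degree $n$ and $\beta=1$ when $\tau\neq2$.

It remains to recover $\tau$, $\varepsilon$ and $\varphi$. For $\alpha\ne0$,
rule (R3) gives
\[ E_n(\alpha)=\alpha^n\int\Omega_t^2\,e^{-\frac12\tr\log(1+Y/\alpha)}\,dt
=\alpha^n\int\exp(c_2w_2+c_4w_4+c_6w_6+\cdots)\,dt, \]
where
\[ c_2=\frac1{24}-\frac1{2\alpha},\quad
c_4=-\frac1{2880}-\frac1{24\alpha}+\frac1{4\alpha^2},\quad
c_6=\frac1{181440}-\frac1{720\alpha}+\frac1{24\alpha^2}-\frac1{6\alpha^3}. \]
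We now use the identities of Section~\ref{sec:four}. The results are
polynomial in $\alpha$, so they also hold at $\alpha=0$. In $E_2(\alpha)$,
the coefficient of $\Theta_2$ minus that of $\theta^2$ is
\[ \alpha^2\big(\tfrac12c_2^2+\tfrac52c_4\big)=\frac{6-\alpha}8 . \]
So $W_2$ determines $\tau$. In $E_3(\alpha)$, the coefficient of $\Theta_3$ is
\[ -\alpha^3\big(\tfrac{35}4c_6+10c_2c_4+\tfrac43c_2^3\big)
=\frac{\alpha^2-23\alpha+92}{32}. \]
This is never zero for an integer $\alpha$, since the discriminant is $161$.
So the degree $3$ part of $W_3$ determines $\varepsilon$. By
Lemma~\ref{lem:four}, the degree $4$ part of $W_3$ is
\[ \frac{\varepsilon\,\varphi(A)}{16}\,\theta E_3(\alpha)
=\frac{\varepsilon\,\varphi(A)\,(\alpha^2-23\alpha+92)}{512}\,\theta\Theta_3, \]
and it determines $\varphi(A)$.
\end{proof}

For example, $A=\mat3211$ has $\varphi(A)=-1/3$ and $\varphi(A^{-1})=1/3$. So
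$W_3$ distinguishes the Sol manifold $T_A$ from its mirror image, while
$Z^{\mathrm{LMO}}$ does not.

\begin{remark} Here is a check on the normalizations. The Seifert fibered
space with $g=0$ and coefficients $2,\,3,\,-6/5$ has $e=0$, and it is a torus
bundle with monodromy of order $6$. For $g=0$,
Proposition~\ref{prop:seifert} uses no self-splice. After the substitution
$z=6t$ it gives
\[ e^{-\theta/12}\int\Omega_{6t}^{-1}\Omega_{3t}\Omega_{2t}\Omega_t\,dt
=e^{-\theta/12}E_n(1). \]
This agrees with Theorem~\ref{thm:bundles}, since $C_1$ has trace $1$ and
$\varphi(C_1)=-4/3$.
\end{remark}

\begin{thebibliography}{BGRT}

\bibitem[BGRT]{A3} D.~Bar-Natan, S.~Garoufalidis, L.~Rozansky and
D.~P.~Thurston, \emph{The \AA rhus integral of rational homology 3-spheres
III: The relation with the Le--Murakami--Ohtsuki invariant}, Selecta Math.
\textbf{10} (2004) 305--324, arXiv:math/9808013.

\bibitem[BL]{BL} D.~Bar-Natan and R.~Lawrence, \emph{A rational surgery
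formula for the LMO invariant}, Israel J. Math. \textbf{140} (2004) 29--60,
arXiv:math/0007045.

\bibitem[BLT]{BLT} D.~Bar-Natan, T.~T.~Q.~Le and D.~P.~Thurston, \emph{Two
applications of elementary knot theory to Lie algebras and Vassiliev
invariants}, Geom. Topol. \textbf{7} (2003) 1--31.

\bibitem[CR]{CR} D.~Calaque and C.~A.~Rossi, \emph{Compatibility with
cap-products in Tsygan's formality and homological Duflo isomorphism},
arXiv:0805.3444.

\bibitem[DP]{DP} C.~De~Concini and C.~Procesi, \emph{A characteristic free
approach to invariant theory}, Adv. Math. \textbf{21} (1976) 330--354.

\bibitem[HT]{HT} N.~Habegger and G.~Thompson, \emph{The universal
perturbative quantum 3-manifold invariant, Rozansky--Witten invariants, and
the generalized Casson invariant}, arXiv:math/9911049.

\bibitem[Je]{Je} L.~C.~Jeffrey, \emph{Chern--Simons--Witten invariants of
lens spaces and torus bundles, and the semiclassical approximation}, Comm.
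Math. Phys. \textbf{147} (1992) 563--604.

\bibitem[KM]{KM} R.~Kirby and P.~Melvin, \emph{Dedekind sums,
$\mu$-invariants and the signature cocycle}, Math. Ann. \textbf{299} (1994)
231--267.

\bibitem[LM]{LM} T.~T.~Q.~Le and J.~Murakami, \emph{Parallel version of the
universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra
\textbf{121} (1997) 271--291.

\bibitem[LMO]{LMO} T.~T.~Q.~Le, J.~Murakami and T.~Ohtsuki, \emph{On a
universal perturbative invariant of 3-manifolds}, Topology \textbf{37} (1998)
539--574, arXiv:q-alg/9512002.

\bibitem[Li]{Li} J.~Lieberum, \emph{The LMO-invariant of 3-manifolds of rank
one and the Alexander polynomial}, Math. Ann. \textbf{318} (2000) 761--776.

\bibitem[MM]{MM} G.~Massuyeau and D.~Moussard, \emph{A splicing formula for
the LMO invariant}, arXiv:2001.03358.

\bibitem[MO]{MO} J.~Murakami and T.~Ohtsuki, \emph{Topological quantum field
theory for the universal quantum invariant}, Comm. Math. Phys. \textbf{188}
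(1997) 501--520.

\bibitem[Ro]{Ro} J.~Roberts, \emph{Kirby calculus in manifolds with
boundary}, Turkish J. Math. \textbf{21} (1997) 111--117.

\bibitem[RW]{RW} L.~Rozansky and E.~Witten, \emph{Hyper-K\"ahler geometry and
invariants of three-manifolds}, Selecta Math. \textbf{3} (1997) 401--458.

\bibitem[Sa]{Sa} J.~Sawon, \emph{Rozansky--Witten invariants of
hyperk\"ahler manifolds}, Ph.D. thesis, Cambridge, arXiv:math/0404360.

\end{thebibliography}
\end{document}
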